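\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Sym}{Sym}
\numberwithin{equation}{section}

\title{The irregularity of general triple planes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14E20, 14H50, 14J29, 14K12}

\begin{document}

\begin{abstract}
We show that a general triple plane has irregularity at most three, whatever the degree of its branch curve. If the irregularity is at least two, then the branch curve has degree at least 18, and this degree is attained by a blown-up abelian surface. Finally we bound the number of cusps of the branch curve from below in terms of the irregularity. The bound is sharp for irregularity one and two.
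\end{abstract}

\maketitle

\section*{Introduction}
In this paper we bound the irregularity of general triple planes. By a \emph{general triple plane} we mean a finite morphism $\pi:S\to\PP^2$ of degree three, where $S$ is a smooth connected complex surface and the branch divisor $B$ is reduced with only ordinary cusps as singularities (cf.~\cite{Mir,FPV}). We write $2b$ for the degree of $B$, $\kappa$ for its number of cusps, and $q=h^0(S,\Omega^1_S)$ for the irregularity of $S$.

How irregular a multiple plane of small degree can be is a classical question. For double planes the answer is the following.

\begin{thm}[De Franchis \cite{dF}]
If the desingularization of a double plane is irregular, then its Albanese image is a curve and the branch curve is composed with a pencil.
\end{thm}

Cyclic triple planes were studied by Comessatti \cite{Com} and by Catanese and Ciliberto \cite{CC}. Triple planes carrying an irrational pencil were described by Pompilj (see \cite{CM,LZ}). If singularities are allowed, then cones over trigonal curves give arbitrarily large irregularity.

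For smooth covers, three is the interesting degree. A smooth double plane is regular. Smooth quadruple planes have unbounded irregularity, as one sees from $C\times\PP^1\to\PP^1\times\PP^1\to\PP^2$ with $C$ hyperelliptic. General triple planes can be irregular, and we will see that their Albanese image can be a surface. The best upper bound on $q$ that we know of in the literature grows with the branch curve: Xiao's inequality \cite{Xiao}, applied to the preimage of a pencil of lines, gives $q\leq (b-1)/2$ for $b\geq 4$. Our main result is:

\begin{thm}\label{thmMain}
A general triple plane has $q\leq 3$. If $q\geq 2$, then $S$ has maximal Albanese dimension, it has no pencil of genus at least two, and $\deg B\geq 18$. If $q=3$, then $\deg B\geq 24$.
\end{thm}

It is obtained by combining Lemma~\ref{lemSpan} with Propositions~\ref{propUpper} and~\ref{propThree}. The values $q=0$ and $q=1$ occur in classical examples. The value $q=2$ occurs in the smallest degree that Theorem~\ref{thmMain} allows:

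\begin{thm}\label{thmExample}
There is a general triple plane with $q=2$ whose branch curve has degree 18 and 90 cusps.
\end{thm}

This is Proposition~\ref{propExample}. The surface is a $(1,6)$-polarized abelian surface blown up at nine points. The construction of a rational map of degree three on such an abelian surface from a rank two bundle is due to Moretti \cite{Mor}; see also \cite{HJY}. What we add is that the resolved map is a general triple plane. Thus the largest irregularity of a general triple plane is two or three. We have not been able to decide whether $q=3$ occurs.

The proof of Theorem~\ref{thmMain} takes place on the Galois closure of $\pi$, and it occupies the second and third sections. It starts from the vanishing of the traces of holomorphic forms. This was used by Alzati and Pirola \cite{AP}, and for Galois closures of maps of degree three by Bastianelli, Pirola and Stoppino \cite{BPS}. In our situation it implies that the Gauss map of $S$ in its Albanese variety factors through $\PP^2$. We then estimate the degree of the polynomials defining the Gauss map in two ways. Integration over the ramification curve shows that this degree is small compared with $b$. If $q\geq4$, then the Pl\"ucker quadric yields a symmetric differential on $\PP^2$, which shows that it is large. The local geometry behind the second step is the classical theory of conjugate nets and line congruences, cf.~\cite{GH}.

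In the last section we count cusps. The following inequality (Proposition~\ref{propCusps}) is an equality for the dual of a smooth cubic and for the example of Theorem~\ref{thmExample}.

\begin{thm}\label{thmCusps}
An irregular general triple plane satisfies
\[ \kappa\geq \frac{2(2q+1)}{3(q+1)}\,b^2. \]
\end{thm}

\section{Construction of the examples}
In this section we give general triple planes with $q=0,1,2$. We first recall the local form of a triple cover and derive from it a way to recognize ordinary cusps.

\subsection{Local equations}
Let $\pi:S\to\PP^2$ be any finite morphism of degree three with $S$ smooth, and let $R$ be its ramification divisor. At a point of local degree two, $\pi$ has the form $(x,y)\mapsto(x^2,y)$. Hence the branch divisor $B$ is smooth away from the images of the points of total ramification.

\begin{lem}\label{lemLocal}
Let $p$ be a point of total ramification. Then $B$ is singular at $\pi(p)$, and exactly one of the following holds.
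\begin{enumerate}
\item $B$ has an ordinary cusp at $\pi(p)$, and $S$ is given near $p$ by $x^3+yx+z=0$, where $y,z$ are local coordinates at $\pi(p)$.
\item $B$ does not have an ordinary cusp at $\pi(p)$, the divisor $R$ is singular at $p$, and any two germs at $p$ of trace zero have linearly dependent differentials at $p$.
\end{enumerate}
\end{lem}

\begin{proof}
The fiber through $p$ is a local complete intersection of length three, so its ring is $\CC[x]/(x^3)$. Therefore $S$ has a local equation $x^3+fx+z=0$, where $f$ and $z$ are functions vanishing at $\pi(p)$. Since $S$ is smooth, $z$ is part of a coordinate system $y,z$. The divisor $B$ is given by $4f^3+27z^2$. If $f\notin(y^2,z)$, then we may take $y=f$, and we are in the first case.

Suppose that $f\in(y^2,z)$. Then the equation of $B$ has quadratic part $27z^2$ and no term $y^3$, so the singularity is not an ordinary cusp. The function $z=-x^3-fx$ vanishes to order at least two at $p$, hence so do $f$ and the equation $3x^2+f$ of $R$. A germ at $p$ can be written as $u=u_0+u_1x+u_2x^2$, with $u_j$ germs at $\pi(p)$, and its trace is $3u_0-2fu_2$. If the trace is zero, then $u_0$ is a multiple of $f$, so $du$ is a multiple of $dx$ at $p$.
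\end{proof}

\subsection{Irregularity zero and one}
A general projection of a smooth cubic surface is a general triple plane with $q=0$. For a smooth plane cubic $C$, the surface of pairs $(p,\ell)$, where $\ell$ is a line and $p\in C\cap\ell$, is a $\PP^1$-bundle over $C$. Its projection to the dual plane is branched along the dual sextic, which has nine cusps. This is a general triple plane with $q=1$.

\subsection{Irregularity two}
We refer to \cite{BL} for the standard facts on abelian surfaces. Over the Siegel upper half space there is a family of abelian surfaces $A'$ with a symmetric line bundle $M$ of type $(1,3)$, which contains a product of elliptic curves
\[ \bigl(C\times C',\ \cO(o)\boxtimes\cO(3o')\bigr), \]
and whose very general member has Picard number one. On the product, let $\vartheta$ be a section of $M$ with divisor $\{o\}\times C'+3\,C\times\{o'\}$, and let $\wp$ be the Weierstrass function of $C'$. The sections $s=\vartheta$ and $s'=\vartheta\wp$ span an eigenspace of the inversion on $H^0(M)$. Take points $t\in C$ and $t'\in C'$ of order two, and set $x_0=(t,o')$ and $x_1=(o,t')$. We extend $x_0,x_1$ to two-torsion sections of the family, and $s,s'$ to a basis of the corresponding eigenspace. Put $\varepsilon=x_1-x_0$ and
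\[ \delta(x)=s(x)s'(x+\varepsilon)-s'(x)s(x+\varepsilon). \]

\begin{lem}\label{lemNode}
On every member of the family, $s$ and $s'$ vanish at $x_0$ and $x_1$. On a general member, the curve $\delta=0$ has an ordinary node at $x_0$.
\end{lem}

\begin{proof}
Let $z,w$ be flat local coordinates on $C\times C'$. Up to non-zero constants, the leading terms of $(s,s')$ are $(w^3,w)$ at $x_0$, and the leading term of $s$ at $x_1$ is $z$. These orders are odd. So the inversion acts on the fibers of $M$ at $x_0$ and $x_1$ with the sign opposite to its sign on $s$ and $s'$. The signs are constant in the family, which proves the first claim.

In particular, $\delta$ always vanishes to order at least two at $x_0$. On the product its quadratic part is a non-zero multiple of $zw$. Hence the quadratic part is non-degenerate on a general member.
\end{proof}

Take a very general member. Let $\nu:A'\to A=A'/\langle\varepsilon\rangle$ be the quotient map, and put $\cF=\nu_*M$ and $L=\det\cF$. The bundle $\nu^*\cF$ is the direct sum of $M$ and its translate by $\varepsilon$. Therefore
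\[ h^0(\cF)=3,\qquad L^2=12,\qquad c_2(\cF)=3. \]
The lattice $\NS(A)$ is even and of rank one, so it is generated by $L$. Consider the linear system given by the image of $\Lambda^2H^0(\cF)\to H^0(L)$.

\begin{prop}\label{propExample}
This linear system is a net whose base scheme consists of nine reduced points. On the blow-up $a:S\to A$ of these points it defines a general triple plane with $q=2$, $\deg B=18$ and $\kappa=90$.
\end{prop}

\begin{proof}
The group $K\cong(\ZZ/3)^2$ of translations preserving $M$ acts freely on $A$. The theta group of $M$ acts on $\cF$, and it acts irreducibly on $H^0(\cF)$, hence also on $\Lambda^2H^0(\cF)$. The image of $s\wedge s'$ in $H^0(L)$ pulls back to $\delta\neq0$. So $\Lambda^2H^0(\cF)\to H^0(L)$ is injective and we have a $K$-invariant net.

All curves in $|L|$ are integral, so the base scheme is finite. It is the degeneracy scheme of $\cO_A^3\to\cF$, and by the Porteous formula its length is $L^2-c_2(\cF)=9$. Thus it is one reduced $K$-orbit. It contains $\nu(x_0)$, by Lemma~\ref{lemNode}. Let $E_1,\dots,E_9$ be the exceptional curves, with $E_1$ lying over $\nu(x_0)$, and let $E$ be their sum. The net defines a $K$-equivariant morphism $\pi:S\to\PP^2$ with $h:=\pi^*\cO(1)=a^*L-E$. Its degree is $h^2=3$.

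Suppose that $\pi$ contracts a curve, and let $N$ be the reduced union of all contracted curves. It is $K$-invariant, and it contains no $E_j$, since $h\cdot E_j=1$. From $h\cdot N=0$ we get $N\equiv 3k\,a^*L-4kE$ for some integer $k\geq1$. As $K_S=E$, this gives
\[ N^2+K_S\cdot N=36k(1-k)\leq0. \]
But $A$ is simple, so every component of $N$ has geometric genus at least two, and $N^2+K_S\cdot N>0$ by adjunction. Hence $\pi$ is finite.

Let $\ell$ be the line corresponding to $s\wedge s'$. By Lemma~\ref{lemNode}, near $E_1$ the divisor $\pi^*\ell$ is the sum of $E_1$ and two disjoint branches transversal to it. So $E_1$ is not contained in $R$, and $R$ passes through the two crossing points. Since $R\cdot E_1=(K_S+3h)\cdot E_1=2$, the divisor $R$ is smooth at every point of $R\cap E_1$. The action of $K$ gives the same for all $E_j$.

Now let $p$ be a point of total ramification. If $p\in E$, then we have just excluded the second case of Lemma~\ref{lemLocal}. Suppose that $p\notin E$. The sum in $A$ of the points of a fiber of $\pi$ is constant, because $\PP^2$ is rational. So flat coordinates on $A$ centered at $a(p)$ have trace zero, and their differentials at $p$ are independent. Again the second case is excluded. Thus $\pi$ is a general triple plane.

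Finally $\deg B=R\cdot h=18$, so $B$ has Euler number $e(B)=2\kappa-270$. From $9=e(S)=3e(\PP^2)-e(B)-\kappa$ we obtain $\kappa=90$.
\end{proof}

\section{Description of the one-forms}
From now on $\pi:S\to\PP^2$ is an arbitrary general triple plane. The curve $B$ is irreducible, since all its singularities are unibranch. The monodromy group is transitive and generated by transpositions, so it is $G=S_3$. Let $g:X\to\PP^2$ be the Galois closure. By Lemma~\ref{lemLocal}, over a cusp $g$ is the quotient of the plane $x_1+x_2+x_3=0$ by $G$. In particular, $X$ is smooth.

There are three projections $p_1,p_2,p_3:X\to S$, and $G$ permutes them. The map $p_j$ is the quotient by the transposition $\tau_j$ that fixes $j$. The fixed locus of $\tau_j$ is a smooth irreducible curve $R_j$, birational to $B$. Two of these curves meet transversally at one point over each cusp, and nowhere else. Put $H=g^*\cO(1)$. Since $g^*B=2(R_1+R_2+R_3)$, we have
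\begin{equation}\label{eqClasses}
H^2=6,\qquad R_1+R_2+R_3\equiv bH,\qquad K_X\equiv(b-3)H.
\end{equation}
The $G$-invariant cohomology of $X$ is that of $\PP^2$. So every invariant class in $H^2(X,\CC)$ is a multiple of $H$, and every invariant holomorphic one-form or two-form is zero.

Let $V=H^0(S,\Omega^1_S)$ and let $\zeta$ be a primitive third root of unity. For $v\in V$ put
\[ v_j=p_j^*v,\qquad v^+=v_1+\zeta v_2+\zeta^2v_3,\qquad v^-=v_1+\zeta^2v_2+\zeta v_3. \]
The forms $v^+$ and $v^-$ are exchanged by $\tau_1$, and a three-cycle multiplies them by the two primitive third roots of unity. For $v,w\in V$, the vanishing of invariant forms gives
\begin{equation}\label{eqTrace}
v_1+v_2+v_3=0,\qquad v_1\wedge w_1+v_2\wedge w_2+v_3\wedge w_3=0.
\end{equation}
Thus $3v_j=\zeta^{1-j}v^++\zeta^{j-1}v^-$, and substituting this we find
\begin{equation}\label{eqPM}
v^+\wedge w^-+v^-\wedge w^+=0,\qquad 9\,v_1\wedge w_1=v^+\wedge w^++v^-\wedge w^-.
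\end{equation}

Let $\alpha(v)$ be the class of the semipositive form $i\,v_1\wedge\overline{v_1}$. It has non-negative degree on every curve, and $\alpha(v)\cdot H>0$ if $v\neq0$.

\begin{lem}\label{lemAlpha}
We have $\alpha(v)\cdot R_1=\frac{2b}{3}\,\alpha(v)\cdot H$.
\end{lem}

\begin{proof}
On $R_2$ the maps $p_1$ and $p_3$ coincide. By \eqref{eqTrace}, the restrictions to $R_2$ therefore satisfy $v_2=-2v_1$. The transposition $\tau_3$ exchanges $R_1$ with $R_2$ and $v_1$ with $v_2$, so
\[ \alpha(v)\cdot R_1=\int_{R_2}i\,v_2\wedge\overline{v_2}=4\,\alpha(v)\cdot R_2. \]
The same holds with $R_3$ in place of $R_2$. Now apply \eqref{eqClasses}.
\end{proof}

\begin{lem}\label{lemWedge}
If $v\neq0$, then $v_1\wedge v_2\neq0$.
\end{lem}

\begin{proof}
The span of $v_1,v_2$ is that of $v^+,v^-$. It is $G$-invariant and two-dimensional. If $v_1\wedge v_2=0$, then by the Castelnuovo--de Franchis theorem \cite[Chapter~IV]{BHPV} both forms are pulled back under a morphism $X\to C$ with connected fibers onto a smooth curve. The foliation defined by these forms is $G$-invariant, so $G$ acts compatibly on $C$. We get a non-constant morphism $\PP^2\to C/G$, which is impossible.
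\end{proof}

\begin{lem}\label{lemSpan}
Let $v,w\in V$ be linearly independent. Then $v\wedge w\neq0$, and every $u\in V$ can be written as $u=\lambda v+\mu w$ with $\lambda,\mu\in\CC(\PP^2)$.
\end{lem}

\begin{proof}
Suppose that $w=\lambda v$ with $\lambda\in\CC(S)$, and put $\lambda_j=p_j^*\lambda$. By \eqref{eqTrace},
\[ (\lambda_1-\lambda_3)v_1+(\lambda_2-\lambda_3)v_2=0. \]
Lemma~\ref{lemWedge} gives $\lambda_1=\lambda_2=\lambda_3$. Holomorphic forms are closed, so $d\lambda_1\wedge v_1=d\lambda_1\wedge v_2=0$. Hence $\lambda$ is constant, a contradiction.

Pairs of rational one-forms on $X$ make up a four-dimensional vector space over $\CC(X)$. It carries the non-degenerate alternating form
\[ \bigl((\xi,\eta),(\xi',\eta')\bigr)\mapsto\xi\wedge\eta'+\eta\wedge\xi'. \]
By \eqref{eqPM}, the pairs $(u^+,u^-)$ with $u\in V$ span an isotropic subspace, which has dimension at most two. Since $v_1\wedge w_1\neq0$, the pairs of $v$ and $w$ form a basis of it. So there are unique $\lambda,\mu\in\CC(X)$ such that $u_j=\lambda v_j+\mu w_j$ for $j=1,2,3$. The group $G$ permutes these three equations, and therefore fixes $\lambda$ and $\mu$.
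\end{proof}

Differentiating the relation $u=\lambda v+\mu w$ gives
\begin{equation}\label{eqClosed}
d\lambda\wedge v+d\mu\wedge w=0.
\end{equation}

\begin{lem}\label{lemGauss}
If $u,v,w$ are linearly independent, then $d\lambda\wedge d\mu\neq0$.
\end{lem}

\begin{proof}
The functions $\lambda,\mu$ are not both constant; say $d\mu\neq0$. Suppose that $d\lambda=\rho\,d\mu$ with $\rho\in\CC(\PP^2)$. Then $d\rho\wedge d\mu=0$, so $\rho$ has a constant value $\rho_0$ on a component $C$ of a general level curve of $\mu$. By \eqref{eqClosed} we have $d\mu\wedge(\rho v+w)=0$. Hence $\rho_0v+w$ restricts to zero on every component of $\pi^{-1}(C)$. This gives $\alpha(\rho_0v+w)\cdot g^*C=0$, which is impossible because $g^*C$ is a positive multiple of $H$.
\end{proof}

\section{Calculation of the bound on the irregularity}
Assume that $q\geq2$, and fix linearly independent forms $e_1,\dots,e_r\in V$ with $r\geq2$. By Lemma~\ref{lemSpan}, the two-forms $e_j\wedge e_k$ with $j<k$ are non-zero and their ratios lie in $\CC(\PP^2)$. Choose homogeneous polynomials $P_{jk}$ of a common degree $n$, without a common factor, having the same ratios. They are the Pl\"ucker coordinates of the Gauss map. Put
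\begin{gather*}
\sigma=\frac{p_1^*(e_j\wedge e_k)}{P_{jk}},\qquad
\sigma^\pm=\frac{e_j^\pm\wedge e_k^\pm}{P_{jk}},\qquad
\psi=\frac{e_j^+\otimes e_k^--e_k^+\otimes e_j^-}{P_{jk}}.
\end{gather*}
By Lemma~\ref{lemSpan} these expressions do not depend on $j,k$. They are regular outside the finitely many common zeros of the $P_{jk}$ on $X$, and hence everywhere. Thus $\sigma$ and $\sigma^\pm$ are sections of $K_X-nH$. By \eqref{eqPM} the tensor $\psi$ is symmetric, so it is a section of $\Sym^2\Omega^1_X(-nH)$.

Again by \eqref{eqPM} we have $9\sigma=\sigma^++\sigma^-$. Since $\sigma\neq0$ and $\tau_1$ exchanges $\sigma^+$ and $\sigma^-$, both are non-zero. The three-cycles multiply $\sigma^\pm$ by constants and fix $\psi$, while $\tau_1^*\psi=-\psi$.

In local coordinates, let $M^\pm$ be the $2\times2$ matrix whose rows are the coefficients of $e_j^\pm$ and $e_k^\pm$. Then
\begin{equation}\label{eqDet}
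P_{jk}\,\psi={}^tM^+\begin{pmatrix}0&1\\-1&0\end{pmatrix}M^-,\qquad\text{so}\qquad \det\psi=\sigma^+\sigma^-.
\end{equation}

Write
\[ \dv\sigma^+=\Gamma+A^+,\qquad \dv\sigma^-=\Gamma+A^-, \]
where the three divisors are effective and $A^+,A^-$ have no common component. The divisor $\Gamma$ is $G$-invariant, so $\Gamma\equiv cH$ for a rational number $c\geq0$. By \eqref{eqClasses},
\begin{equation}\label{eqA}
A^\pm\equiv(b-m)H,\qquad\text{where } m=n+c+3.
\end{equation}
In particular $c<b$. So $\Gamma$ does not contain $R_1+R_2+R_3$ and, being invariant, it contains none of the $R_j$.

\subsection{A lower bound for the degree of $B$}

\begin{prop}\label{propUpper}
We have $b\geq 3n+3c+9$. In particular, $b\geq9$ if $q\geq2$, and $b\geq12$ if $q\geq3$.
\end{prop}

\begin{proof}
The section $\sigma$ vanishes on $\Gamma$, because $9\sigma=\sigma^++\sigma^-$. It also vanishes on $R_1$, because $p_1$ is ramified there and some $P_{jk}$ does not vanish on $B$. Hence
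\[ \dv\sigma-\Gamma-R_1\equiv(b-m)H-R_1 \]
is effective. Intersecting with $\alpha(v)$ for some $v\neq0$ and using Lemma~\ref{lemAlpha}, we get $b-m\geq 2b/3$. This is the stated inequality. If $q\geq3$ we may take $r=3$, and then $n\geq1$ by Lemma~\ref{lemGauss}.
\end{proof}

\subsection{The zeros of $\psi$}
The smoothness of $X$, which comes from the cusps being ordinary, is essential in the next lemma.

\begin{lem}\label{lemMult}
Every component of $A^+$ or $A^-$ has multiplicity at most two.
\end{lem}

\begin{proof}
By symmetry it is enough to treat a component of $A^+$, say of multiplicity $l$. Let $D$ be the reduced union of its images under the subgroup of order three, and let $D'=\tau_1(D)$. Then $A^+\geq lD$ and $A^-\geq lD'$. In particular, $D$ has no component in common with $A^-$, and it does not contain $R_1$.

At a point of $D\cap R_1$, choose coordinates such that $\tau_1(x,y)=(-x,y)$, and let $\varphi(x,y)$ be an equation of $D$. The equation $\varphi(-x,y)$ of $D'$ lies in the ideal generated by $\varphi(x,y)$ and $x$. Comparing local intersection numbers, we find $D\cdot D'\geq D\cdot R_1$.

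The three-cycles preserve $D$ and permute the $R_j$ transitively, so $D\cdot R_1=\frac b3\,D\cdot H$. Together with \eqref{eqA} this gives
\[ (b-m)\,D\cdot H=D\cdot A^-\geq l\,D\cdot D'\geq \frac{lb}{3}\,D\cdot H. \]
Since $m>0$, it follows that $l<3$.
\end{proof}

For an irreducible curve $D\subset X$, let $\ord_D\psi$ be the smallest order along $D$ of a local coefficient of $\psi$.

\begin{lem}\label{lemOrder}
For every irreducible curve $D\subset X$ we have $\ord_D\psi\leq2\ord_D\Gamma$.
\end{lem}

\begin{proof}
By \eqref{eqDet} and Lemma~\ref{lemMult},
\[ 2\ord_D\psi\leq\ord_D(\sigma^+\sigma^-)\leq2\ord_D\Gamma+2. \]
This proves the claim if $D$ is a component of $\Gamma$.

Suppose that $D$ is not a component of $\Gamma$ and that $\psi$ vanishes on $D$. We may assume that $\sigma^+$ does not vanish on $D$. Choose $j,k$ such that $P_{jk}$ does not vanish on $D$, and work near a general point of $D=\{t=0\}$. There $M^+$ is invertible, so $M^-$ is divisible by $t$, by \eqref{eqDet}. Write $e_j^-=t\xi$ and $e_k^-=t\eta$ with $\xi,\eta$ holomorphic. Since $e_j^-$ and $e_k^-$ are closed, $dt\wedge\xi$ and $dt\wedge\eta$ vanish at the points of $D$. Hence so does $\xi\wedge\eta$. Therefore $\ord_D A^-=\ord_D\sigma^-\geq3$, contradicting Lemma~\ref{lemMult}.
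\end{proof}

\subsection{An upper bound for the degree of $B$}
Suppose now that $q\geq4$, and take $r=4$. The vector $P=(P_{jk})$ lies on the Pl\"ucker quadric
\[ \Phi(P)=P_{12}P_{34}-P_{13}P_{24}+P_{14}P_{23}=0. \]
In a local trivialization of $\cO(n)$, consider the symmetric differential
\[ Q=\Phi(dP)=dP_{12}\,dP_{34}-dP_{13}\,dP_{24}+dP_{14}\,dP_{23}. \]
The identity $\Phi(P)=0$ and its derivative imply $\Phi(d(fP))=f^2\Phi(dP)$ for every function $f$. So $Q$ is a global section of $\Sym^2\Omega^1_{\PP^2}(2n)$.

\begin{lem}\label{lemQ}
There is a non-zero rational section $\theta$ of $\cO_X(3nH)$ such that $g^*Q=\theta\psi$.
\end{lem}

\begin{proof}
Write $e_3=\lambda e_1+\mu e_2$ and $e_4=\lambda'e_1+\mu'e_2$, as in Lemma~\ref{lemSpan}. In the trivialization with $P_{12}=1$ we have $(P_{13},P_{14},P_{23},P_{24})=(\mu,\mu',-\lambda,-\lambda')$, and so
\[ Q=d\mu\,d\lambda'-d\lambda\,d\mu'. \]

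Suppose that $Q=0$. By Lemma~\ref{lemGauss}, $d\lambda$ and $d\mu$ are independent, so $d\lambda'=\rho\,d\lambda$ and $d\mu'=\rho\,d\mu$ for some rational function $\rho$. Then $d\rho\wedge d\lambda=d\rho\wedge d\mu=0$, and $\rho$ is constant. It follows that $e_4-\rho e_3$ is a constant linear combination of $e_1$ and $e_2$, a contradiction.

It remains to show that $g^*Q$ and $\psi$ are proportional at a general point of $X$. Let $M^\pm$ be the matrices of $(e_1^\pm,e_2^\pm)$ at such a point. They are invertible, and $\psi(\xi,\eta)=\det(M^+\xi,M^-\eta)$ is a non-degenerate symmetric form on the tangent plane. Let $\xi_1,\xi_2$ be a basis of isotropic vectors. Then $M^-\xi_j=t_jM^+\xi_j$ with $t_j\neq0$, and the symmetry of $\psi$ gives $t_2=-t_1$.

Let $T(\xi)$ be the row vector $(d\lambda(\xi),d\mu(\xi))$, and define $T'(\xi)$ in the same way from $\lambda',\mu'$. Since $\lambda$ and $\mu$ are functions on $\PP^2$, the relation \eqref{eqClosed} holds both for $(e_1^+,e_2^+)$ and for $(e_1^-,e_2^-)$. Evaluating it on $(\xi_1,\xi_2)$ gives
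\[ T(\xi_1)M^+\xi_2=T(\xi_2)M^+\xi_1,\qquad t_2\,T(\xi_1)M^+\xi_2=t_1\,T(\xi_2)M^+\xi_1. \]
As $t_1\neq t_2$, all these terms are zero, and the same is true for $T'$. Thus $T(\xi_1)$ and $T'(\xi_1)$ both annihilate the non-zero vector $M^+\xi_2$. They are therefore linearly dependent, which says that $\xi_1$ is isotropic for $g^*Q$. Likewise $\xi_2$ is isotropic for $g^*Q$. Hence $g^*Q$ is a multiple of $\psi$.
\end{proof}

\begin{prop}\label{propThree}
A general triple plane has $q\leq3$.
\end{prop}

\begin{proof}
Suppose that $q\geq4$, and let $\theta$ be as in Lemma~\ref{lemQ}. Since $g^*Q$ is regular, Lemma~\ref{lemOrder} gives $\dv\theta\geq-2\Gamma$. In particular, $\theta$ has no pole along $R_j$. The transposition $\tau_j$ fixes $g^*Q$ and changes the sign of $\psi$, so it changes the sign of $\theta$. It acts trivially on $\cO_X(3nH)|_{R_j}$, and hence $\theta$ vanishes on $R_j$. Therefore
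\[ \dv\theta+2\Gamma-R_1-R_2-R_3\equiv(3n+2c-b)H \]
is effective, that is, $b\leq3n+2c$. This contradicts Proposition~\ref{propUpper}.
\end{proof}

\section{Cusps}
The relations \eqref{eqTrace} also determine the intersection numbers of the classes $\alpha(v)$. A related computation for abelian surfaces was made by Martin \cite{Mar}. For $v,w\in V$, let $\alpha_k(v,w)$ be the class of $i\,v_k\wedge\overline{w_k}$. We give $V$ the Hermitian product
\[ \langle v,w\rangle=\tfrac16\,\alpha_1(v,w)\cdot H. \]
The class $\sum_k\alpha_k(v,w)$ is invariant, so it equals $3\langle v,w\rangle H$.

\begin{lem}\label{lemProduct}
If $v,w\in V$ are orthonormal, then $\alpha(v)\cdot\alpha(w)=3$.
\end{lem}

\begin{proof}
For a holomorphic two-form $\beta$ on $X$ put $\|\beta\|^2=\int_X\beta\wedge\overline\beta$, so that $\alpha(v)\cdot\alpha(w)=\|v_1\wedge w_1\|^2$. Let $\beta_k=v_1\wedge w_k-w_1\wedge v_k$. Then
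\begin{align*}
\|\beta_k\|^2={}&\alpha_1(v,v)\cdot\alpha_k(w,w)+\alpha_1(w,w)\cdot\alpha_k(v,v)\\
&-\alpha_1(v,w)\cdot\alpha_k(w,v)-\alpha_1(w,v)\cdot\alpha_k(v,w).
\end{align*}
Summing over $k$ gives $\sum_k\|\beta_k\|^2=3(\alpha(v)+\alpha(w))\cdot H=36$. On the other hand, \eqref{eqTrace} yields
\[ \beta_1=2\,v_1\wedge w_1,\qquad \beta_2=2\,v_3\wedge w_3,\qquad \beta_3=2\,v_2\wedge w_2. \]
These three forms have the same norm. Hence $12\,\|v_1\wedge w_1\|^2=36$.
\end{proof}

\begin{prop}\label{propCusps}
If $q\geq1$, then $3(q+1)\kappa\geq2(2q+1)b^2$.
\end{prop}

\begin{proof}
Let $\alpha$ be the average of the classes $\alpha(v)$ over an orthonormal basis of $V$. Since $\alpha(v)^2=0$, Lemmas~\ref{lemAlpha} and~\ref{lemProduct} give
\[ \alpha\cdot H=6,\qquad \alpha\cdot R_1=4b,\qquad \alpha^2=\frac{3(q-1)}{q}. \]
From \eqref{eqClasses} and $R_1\cdot R_2=R_1\cdot R_3=\kappa$ we get $R_1\cdot H=2b$ and $R_1^2=2b^2-2\kappa$. The real $(1,1)$-classes $\alpha'=\alpha-H$ and $R'=R_1-\frac b3H$ are orthogonal to $H$, and
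\[ \alpha'^{\,2}=-\frac{3(q+1)}{q},\qquad R'^{\,2}=\frac{4b^2}{3}-2\kappa,\qquad \alpha'\cdot R'=2b. \]
By the Hodge index theorem $(\alpha'\cdot R')^2\leq\alpha'^{\,2}R'^{\,2}$, which is the claim.
\end{proof}

\begin{rem}
Equality holds in infinitely many degrees. Pull back one of the two irregular examples of the first section under a Kummer cover of order $k$ ramified along three general lines, as is done for cuspidal curves in \cite{CK}. The fiber product is smooth, and it is connected because it has a point of total ramification. We obtain general triple planes with $(b,\kappa)=(3k,9k^2)$ and $(b,\kappa)=(9k,90k^2)$. Their irregularity is at least one and at least two, respectively, and by Proposition~\ref{propCusps} it is not larger.
\end{rem}

\end{document}
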